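\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mo}[1]{\langle #1\rangle}

\begin{document}

\title[The number of terms in the pre-Lie Magnus expansion]
{A ladder formula and exponential bounds for the number of terms in the pre-Lie Magnus expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17D25, 17A30, 17B01, 05C05}
\keywords{Magnus expansion; dendriform algebra; pre-Lie algebra; Rota--Baxter algebra; binary rooted trees; sparse representation}

\begin{abstract}
Ebrahimi-Fard and Manchon proved that the logarithm of the solution of $X=\un+\lambda a\prec X$ in a dendriform algebra obeys a Magnus-type recursion in the associated pre-Lie product. They asked how far the pre-Lie relation reduces the number of terms. We solve their recursion by an explicit formula with at most $2^{n-2}$ monomials at order $n\ge2$. We then show that the least possible number $N(n)$ of monomials satisfies $1.28^n\le N(n)\le(2-\varepsilon)^n$ for some $\varepsilon>0$ and all large $n$. Thus exponentially many terms are unavoidable, and the base $2$ of the explicit formula is not optimal. The results apply to the classical Magnus expansion.
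\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sect:intro}

This paper continues the work of Ebrahimi-Fard and Manchon \cite{EM} and takes up the question with which that work ends. We begin with the classical setting in which the question arose.

Magnus \cite{Magnus} wrote the solution of the linear problem $\dot Y(t)=A(t)Y(t)$, $Y(0)=1$, as an exponential $Y=\exp(\Omega)$, where
\[
  \dot\Omega(t)=\sum_{m\ge0}\frac{B_m}{m!}\,\ad_{\Omega(t)}^{m}\bigl(A(t)\bigr),
  \qquad \frac{z}{e^z-1}=\sum_{m\ge0}\frac{B_m}{m!}z^m .
\]
Iterating this equation produces nested integrals and commutators, which Iserles and N{\o}rsett \cite{IN} indexed by planar binary trees. These expressions are the monomials in the single operation
\begin{equation}\label{chrono}
  (A\rhd B)(t):=\Bigl[\int_0^tA(s)\,ds,\ B(t)\Bigr],
\end{equation}
which is a pre-Lie product, as Agrachev and Gamkrelidze observed \cite{AG}.

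The main theorem of \cite{EM} extends Magnus' equation to every dendriform algebra. It says that the logarithm $\Omega'=\sum_{n\ge1}\lambda^n\Omega_n$ of the solution of $X=\un+\lambda a\prec X$ satisfies
\begin{equation}\label{rec}
  \Omega'=\sum_{m\ge0}\frac{B_m}{m!}\,L[\Omega']^m(\lambda a),
  \qquad L[x](y):=x\rhd y .
\end{equation}
The recursion writes $\Omega_n$ as a sum of $1,1,2,4,10,\dots$ monomials. This sequence counts planar rooted trees in which no vertex has $3,5,7,\dots$ children, and it has exponential growth rate $1+3\sqrt3/2=3.598\ldots$ The monomials are linearly dependent because of the pre-Lie relation. It is noted in \cite{EM} that two of them suffice at order four and seven at order five, and the general analysis is left open. We therefore study
\[
  N(n):=\text{the least number of pre-Lie monomials whose span contains }\Omega_n .
\]

The coefficients of $\Omega_n$ are known in the rooted tree basis of the free pre-Lie algebra \cite{Murua,Chapoton,ChaPat,BS,CelPat}, and in the binary tree basis of the free dendriform algebra \cite{EM2}. The elements of these bases are in general not pre-Lie monomials. Al-Kaabi \cite{AK1,AK2} approached the reduction problem through monomial bases of the free pre-Lie algebra. Any such basis bounds $N(n)$ by the number of rooted trees with $n$ vertices, which has growth rate $2.955\ldots$ \cite{Otter}. We know of no better upper bound in the literature, and of no lower bound.

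Our first result solves (\ref{rec}) in closed form. Let $\ell_1:=a$ and $\ell_{i+1}:=\ell_i\rhd a$ be the \emph{ladders}. We show that
\begin{equation}\label{introformula}
  \Omega_{n+1}=(-1)^n\sum_{i_1+\dots+i_r=n}c_{(i_1,\dots,i_r)}\;
  \ell_{i_1}\rhd\bigl(\ell_{i_2}\rhd\cdots(\ell_{i_r}\rhd a)\cdots\bigr)
\end{equation}
with explicit rational coefficients. This gives $N(n)\le2^{n-2}$ for $n\ge 2$, and it reproduces the two and the seven terms of \cite{EM}. The formula is a short step from the work of Ebrahimi-Fard, Manchon and Patras \cite{EMP}. They identified the ladders with Dynkin elements and expressed the logarithm as a Lie series in them, in parallel with the theory of noncommutative symmetric functions \cite{Gelfand}.

The main part of the paper concerns how far (\ref{introformula}) is from the optimum. We prove that it is optimal up to order five, and that there is an $\varepsilon>0$ such that
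\begin{equation}\label{introbounds}
  1.28^{\,n}\ \le\ N(n)\ \le\ (2-\varepsilon)^n\qquad\text{for all large }n .
\end{equation}
The left inequality says that no use of the pre-Lie relation can make the number of terms subexponential. The right inequality disproves the guess, suggested by the low orders, that the growth rate is $2$. So $\log N(n)$ has exact order $n$. We do not determine the growth rate itself, nor do we prove that $N(n)^{1/n}$ converges, and the $\varepsilon$ that our argument gives is extremely small. Note also that $N(n)$ measures the length of a fully expanded formula, and not the cost of an evaluation that reuses intermediate sums.

\medskip

The plan is as follows. Section~\ref{sect:monomials} fixes the notation and recalls the results that we use. Section~\ref{sect:ladder} proves formula (\ref{introformula}). In Section~\ref{sect:lower} we construct a pre-Lie algebra in which every monomial has small support while $\Omega_n$ has large support, and we deduce the lower bound. Section~\ref{sect:upper} proves the upper bound in (\ref{introbounds}). Section~\ref{sect:appl} treats Rota--Baxter algebras, the classical Magnus expansion, and the exact values of $N(n)$ at low order.

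\section{Pre-Lie monomials in dendriform algebras}
\label{sect:monomials}

We work over a field $k$ of characteristic zero. A \emph{dendriform algebra} \cite{Loday} is a vector space with two bilinear products $\prec$ and $\succ$, whose sum is denoted by $*$, such that
\[
 (x\prec y)\prec z=x\prec(y*z),\quad
 (x\succ y)\prec z=x\succ(y\prec z),\quad
 x\succ(y\succ z)=(x*y)\succ z .
\]
The product $*$ is associative. The product $x\rhd y:=x\succ y-y\prec x$ is \emph{left pre-Lie}, which means that
\begin{equation}\label{prelie}
  L[x]L[y]-L[y]L[x]=L\bigl[[x,y]\bigr],\qquad [x,y]:=x\rhd y-y\rhd x .
\end{equation}

\begin{exam}\label{ex:matrix}
Locally integrable matrix-valued functions on $[0,\infty)$ form a dendriform algebra for $(A\prec B)(t):=A(t)\int_0^tB$ and $(A\succ B)(t):=\bigl(\int_0^tA\bigr)B(t)$. The associated pre-Lie product is (\ref{chrono}).
\end{exam}

Adjoin a unit $\un$ with $x\prec\un=x=\un\succ x$ and $\un\prec x=0=x\succ\un$, and fix an element $a$. The main theorem of \cite{EM} states that the formal solutions of
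\begin{equation}\label{XY}
  X=\un+\lambda a\prec X,\qquad Y=\un-Y\succ\lambda a
\end{equation}
are $X=\exp^*(\Omega')$ and $Y=\exp^*(-\Omega')$, where $\Omega'=\Omega'(\lambda a)$ is the solution of (\ref{rec}). The recursion (\ref{rec}) makes sense, and has a unique solution, in any pre-Lie algebra. To remove signs we put
\[
  H:=-\Omega'(-\lambda a)=\sum_{n\ge1}(-1)^{n-1}\lambda^n\Omega_n .
\]
Then (\ref{rec}) is equivalent to either of the equations
\begin{equation}\label{Heq}
  H=\frac{L[H]}{1-e^{-L[H]}}(\lambda a),\qquad
  \lambda a=\frac{1-e^{-L[H]}}{L[H]}(H).
\end{equation}

A \emph{monomial} of degree $|m|=n$ is a bracketing $m$ of $a\rhd a\rhd\cdots\rhd a$ with $n$ letters. We define $N(n)$ in the free pre-Lie algebra on $a$. Gubarev \cite{Gubarev} proved that every pre-Lie algebra embeds in a dendriform algebra. Hence $N(n)$ is also the least number of monomials in a formula for $\Omega_n$ that holds in all dendriform algebras. All the vectors involved are rational, so $N(n)$ does not depend on $k$, and we take $k=\QQ$ when we estimate it.

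For a composition $I=(i_1,\dots,i_r)$ of $|I|=i_1+\dots+i_r$ we set
\[
  L_I:=L[\ell_{i_1}]\cdots L[\ell_{i_r}],\qquad
  \pi(I):=i_1(i_1+i_2)\cdots(i_1+\dots+i_r).
\]
Thus $L_I(a)$ is a single monomial of degree $|I|+1$. Concatenation of compositions is written as juxtaposition. For nonempty $I$ we define
\begin{equation}\label{cI}
  c_I:=\sum_{q\ge1}\frac{(-1)^{q-1}}{q(q+1)}
  \sum_{I=I_1\cdots I_q}\frac1{\pi(I_1)\cdots\pi(I_q)},
\end{equation}
where the inner sum runs over the factorizations of $I$ into $q$ nonempty blocks. For the empty composition we put $c_\emptyset:=1$ and $L_\emptyset:=\Id$.

\section{The ladder formula}
\label{sect:ladder}

\begin{thm}\label{thm:ladder}
Let $a$ be an element of a pre-Lie algebra $A$. The solution of (\ref{rec}) is
\begin{equation}\label{ladder}
  \Omega'(\lambda a)=\sum_{n\ge0}(-1)^n\lambda^{n+1}\sum_{|I|=n}c_I\,L_I(a).
\end{equation}
If $A$ is dendriform, this series equals $\log^*X=-\log^*Y$, with $X$ and $Y$ as in (\ref{XY}). In particular $N(n)\le2^{n-2}$ for $n\ge2$.
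\end{thm}

\begin{proof}
We use the usual affine representation of $A$ on $A\oplus k$, given by
\[
  \widehat x(y,c):=(x\rhd y+cx,\,0).
\]
By (\ref{prelie}), the map $x\mapsto\widehat x$ is a morphism of Lie algebras. The second equation in (\ref{Heq}) says that
\begin{equation}\label{affine}
  e^{-\widehat H}(0,1)=(-\lambda a,1).
\end{equation}
The formula for the derivative of an exponential gives
\[
  \frac{d}{d\lambda}e^{\widehat H}=e^{\widehat H}\,\widehat\psi,\qquad
  \frac{d}{d\lambda}e^{-\widehat H}=-\widehat\psi\,e^{-\widehat H},\qquad
  \text{where }\ \psi:=\frac{1-e^{-\ad_H}}{\ad_H}\Bigl(\frac{dH}{d\lambda}\Bigr)\in A[[\lambda]].
\]
Differentiating (\ref{affine}), we obtain $a=\psi-\lambda\psi\rhd a$. Hence $\psi=\sum_{i\ge1}\lambda^{i-1}\ell_i$.

The restriction of $e^{\widehat H}$ to $A$ is $S:=e^{L[H]}=\sum_n\lambda^nS_n$, and it satisfies $dS/d\lambda=S\,L[\psi]$. This reads $nS_n=\sum_{i=1}^nS_{n-i}L[\ell_i]$, so by induction
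\[
  S-\Id=\sum_{I\ne\emptyset}\frac{\lambda^{|I|}}{\pi(I)}\,L_I .
\]
The first equation in (\ref{Heq}) now becomes
\[
  H=\frac{S\log S}{S-\Id}(\lambda a)
   =\lambda a+\sum_{q\ge1}\frac{(-1)^{q-1}}{q(q+1)}(S-\Id)^q(\lambda a)
   =\sum_I\lambda^{|I|+1}c_I\,L_I(a),
\]
which is (\ref{ladder}). The last assertion follows because $n-1$ has $2^{n-2}$ compositions.
\end{proof}

\begin{rmk}
In the dendriform setting, the differential equation driven by $\psi$ and its solution with denominators $\pi(I)$ are in \cite{EMP}. The reduction in the number of terms comes from substituting this solution into the right-hand side of (\ref{rec}), so that no Lie bracket has to be expanded.
\end{rmk}

\begin{rmk}\label{rmk:prime}
Some of the $c_I$ vanish, but this does not lower the growth rate of (\ref{ladder}). Let $p$ be an odd prime, and let $I$ be a composition of $p$ with at most $p-2$ parts. The term $q=1$ of (\ref{cI}) has $p$ in its denominator and the other terms do not, so $c_I\ne0$. At order $p+1$ the formula therefore has at least $2^{p-1}-p$ nonzero terms.
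\end{rmk}

\section{The exponential lower bound}
\label{sect:lower}

A formula for $\Omega_n$ can be evaluated in any pre-Lie algebra. We construct one with a weighted basis, in which the support of each monomial has bounded weight.

Let $z_{i,d}$, for $i\ge0$ and $d\ge1$, be commuting variables, and write $z_i$ for the family $(z_{i,d})_{d\ge1}$. For $p\ge1$ let $V_p:=\QQ[z_0,\dots,z_p]$, and let $V$ be the external direct sum of the $V_p$. For $f\in V_p$ and $g\in V_q$ define
\[
  f\cdot g:=f(z_0,\dots,z_p)\,g(z_p,\dots,z_{p+q})\in V_{p+q},\qquad
  \partial_df:=(z_{0,d}-z_{p,d})f\in V_p .
\]
The product is associative, and the $\partial_d$ are commuting derivations of it. Let $E$ be the vector space with basis $e_1,e_2,\dots$ On $\mathcal T:=E\oplus V$ we set
\[
  e_d\rhd e_{d'}:=e_{d+d'},\qquad e_d\rhd f:=\partial_df,\qquad
  f\rhd e_d:=0,\qquad f\rhd g:=f\cdot g .
\]
This product is pre-Lie. Indeed, (\ref{prelie}) holds for $(e_d,e_{d'})$ because the operators $L[e_d]$ commute. It holds for $(e_d,f)$ because $\partial_d$ is a derivation, and for $(f,g)$ by associativity.

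We grade $\mathcal T$ by giving $e_d$ the degree $d$, and the basis element $z_{i_1,d_1}\cdots z_{i_r,d_r}$ of $V_p$ the degree $p+d_1+\dots+d_r$. We give the same basis element the \emph{weight} $2^{-p}4^{-r}$. The \emph{support} of $f\in V$ is the set of basis elements that occur in $f$. From now on, in this section,
\[
  a:=e_1+v,\qquad\text{where } v \text{ is the constant polynomial }1\in V_1 .
\]
This element has degree one, so $\Omega_n\in\mathcal T$ has degree $n$.

\begin{lem}\label{lem:support}
The support of the $V$-component of $\Omega_n$ has total weight at most $N(n)/2$.
\end{lem}

\begin{proof}
A monomial $m$ takes the value $e_{|m|}+P(m)$ in $\mathcal T$, where $P(m)\in V$ is determined by
\[
  P(a)=v,\qquad P(m\rhd m')=\partial_{|m|}P(m')+P(m)\cdot P(m').
\]
Let $\|f\|$ be the sum of the absolute values of the coefficients of $f$, each multiplied by the weight of its basis element. Then
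\[
  \|v\|=\tfrac12,\qquad \|\partial_df\|\le\tfrac12\|f\|,\qquad\|f\cdot g\|\le\|f\|\,\|g\| .
\]
By induction, $\|P(m)\|\le\frac12\cdot\frac12+\frac12\cdot\frac12=\frac12$ for every monomial $m$. The coefficients of $P(m)$ are integers, so its support has weight at most $\frac12$. The support of a linear combination lies in the union of the supports of its terms, and the lemma follows.
\end{proof}

Next we compute the Magnus expansion of $a$. We set $\lambda=1$, complete $\mathcal T$ with respect to the degree, and write $H=h+G$. Here $h$ is the $E$-component, and $G=\sum_pG_p$ with $G_p$ in the completion of $V_p$. Put
\[
  \omega_i:=\sum_{d\ge1}\frac{z_{i,d}}{d},\qquad
  F(s,\omega):=\frac1{s+(1-s)e^{\omega}}=\sum_{r\ge0}F_r(s)\,\omega^r .
\]
Each $F_r$ is a polynomial in $s$. We have $F_0=1$, and $F_r$ is nonzero because $F_r(0)=(-1)^r/r!$. The integral representation of the logarithm in the next proof is the one used in the resolvent method for the Magnus expansion \cite{MP,Lakos}.

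\begin{lem}\label{lem:G}
For every $p\ge1$,
\[
  G_p\big|_{z_0=0}=\int_0^1s^{p-1}\prod_{i=1}^pF(s,\omega_i)\,ds .
\]
\end{lem}

\begin{proof}
The subspace $V$ is an ideal, and the quotient $E$ is associative. In $E$, equation (\ref{Heq}) reads $e_1=1-e^{-h}$, so $h=\sum_de_d/d$.

Fix $p$, and consider upper triangular matrices with rows and columns indexed by $0,\dots,p$. To $f\in V_q$ associate the matrix $\widetilde f$ whose entries are $\widetilde f_{i,i+q}=f(z_i,\dots,z_{i+q})$, all others being zero. The map $f\mapsto\widetilde f$ is multiplicative, and it turns $\partial_d$ into the commutator with $\operatorname{diag}(z_{0,d},\dots,z_{p,d})$. We give the position $(i,j)$ the degree $j-i$, so that all the series below converge formally. Put
\[
  Z:=\operatorname{diag}(\omega_0,\dots,\omega_p),\qquad K:=Z+\widetilde G,\qquad
  \mathcal L(C):=KC-CZ .
\]
For $g\in V$, the matrix of $H\rhd g$ is $\mathcal L(\widetilde g)$. Moreover $H\rhd E$ has no $V$-component, and $\widetilde G=\mathcal L(\Id)$. Hence the $V$-component of $L[H]^j(H)$ has the matrix $\mathcal L^{j+1}(\Id)$. The $V$-component of the second equation in (\ref{Heq}) therefore gives
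\[
  \widetilde v=\Id-e^{-\mathcal L}(\Id)=\Id-e^{-K}e^{Z}.
\]
Thus $M:=e^{-K}=(\Id-\widetilde v)e^{-Z}$ is bidiagonal. With $x_i:=e^{-\omega_i}$, its entries are $M_{i,i}=x_i$ and $M_{i-1,i}=-x_i$. Now
\[
  -K=\log M=\int_0^1\Bigl(\Id-\bigl(\Id+s(M-\Id)\bigr)^{-1}\Bigr)\frac{ds}{s}.
\]
Inverting the bidiagonal matrix and taking the entry $(0,p)$, we find
\[
  G_p=K_{0,p}=\int_0^1\frac{s^{p-1}\,x_1\cdots x_p}{\prod_{i=0}^p(1-s+sx_i)}\,ds .
\]
For $z_0=0$ the factor with $i=0$ equals $1$, and $x_i/(1-s+sx_i)=F(s,\omega_i)$.
\end{proof}

The basis elements of $V_p$ that do not involve $z_0$ correspond to sequences $\kappa=(\kappa_1,\dots,\kappa_p)$ of integer partitions, possibly empty. The parts of $\kappa_i$ are the indices $d$ of the factors $z_{i,d}$. Let $r_i$ be the number of parts of $\kappa_i$. By Lemma~\ref{lem:G}, the coefficient of $\kappa$ in $G$ is a positive rational multiple of
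\begin{equation}\label{integral}
  \int_0^1s^{p-1}F_{r_1}(s)\cdots F_{r_p}(s)\,ds .
\end{equation}
It remains to show that this integral is nonzero on a set of exponentially large weight.

\begin{thm}\label{thm:lower}
Let $x_0$ be the root in $(0,1)$ of
\[
  g(x):=\frac x2\prod_{d\ge1}\Bigl(1-\frac{x^d}{4}\Bigr)^{-1}=1 .
\]
Then $\liminf_nN(n)^{1/n}\ge1/x_0>1.28$.
\end{thm}

\begin{proof}
Let $W_j$ be the total weight of the sequences $\kappa$ of degree $j$, with $W_0=1$. Under concatenation, degrees add and weights multiply. The generating series of the sequences of length one is $g$, so
\[
  \sum_{j\ge0}W_jx^j=\frac1{1-g(x)},
\]
and this series has radius of convergence $x_0$. Also $W_j>0$ and $W_{j+j'}\ge W_jW_{j'}$. By Fekete's lemma, $W_j^{1/j}$ tends to $1/x_0$.

Call the multiset of the nonzero $r_i$ the \emph{type} of $\kappa$. In degree $j$ the type is a partition of an integer at most $j$, so the number $t_j$ of types is $e^{O(\sqrt j)}$. Let $j=\lfloor n/2\rfloor$. Concatenate two sequences of degree $j$ that have the same type, and append an empty partition if $n$ is odd. Different pairs give different sequences of degree $n$. By the Cauchy--Schwarz inequality, the sequences obtained have total weight at least $W_j^2/(2t_j)$.

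For each of these sequences, the integrand in (\ref{integral}) is $s^{p-1}$ times the square of a nonzero real polynomial. So they all lie in the support of the $V$-component of $\Omega_n$. Lemma~\ref{lem:support} gives $N(n)\ge W_j^2/t_j$, whence $\liminf_n N(n)^{1/n}\ge1/x_0$.

Finally take $x=25/32=1/1.28$. The first two terms of the logarithmic series give
\[
  -\sum_{d\ge1}\log\Bigl(1-\frac{x^d}{4}\Bigr)\ge\frac{x}{4(1-x)}+\frac{x^2}{32(1-x^2)}
  =\frac{25}{28}+\frac{625}{12768}>0.9418,
\]
whereas $\log(2/x)<0.9401$. Hence $g(x)>1$, and $x_0<x$.
\end{proof}

\begin{rmk}\label{rmk:brackets}
The number of terms stays exponential if monomials may also use the Lie bracket as a second operation. The $E$-component of such a monomial is $e_{|m|}$ or $0$. Use the weights $4^{-p}8^{-r}$. If $\|P(m)\|$ and $\|P(m')\|$ are at most $\frac14$, then $\|P(m\rhd m')\|\le\frac18$ and $\|P([m,m'])\|\le\frac14$. The proof then goes through with $g(x)=\frac x4\prod_d(1-x^d/8)^{-1}$. Since $g(0.92)>1$, at least $1.08^n$ terms are needed for large $n$.
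\end{rmk}

\section{The upper bound below $2^n$}
\label{sect:upper}

By Remark~\ref{rmk:prime}, an improvement on the base $2$ has to come from monomials that do not occur in (\ref{ladder}). One further left multiplication will be enough, namely that by
\[
  \ell_3':=a\rhd(a\rhd a)=\ell_3+[\ell_1,\ell_2].
\]
Let $\mathcal F$ be the free associative algebra on letters $y_1,y_2,\dots$, with $y_i$ of degree $i$. The words $y_I:=y_{i_1}\cdots y_{i_r}$ with $|I|=n$ form a basis of $\mathcal F_n$. Put
\[
  y_3':=y_3+y_1y_2-y_2y_1,\qquad \Theta_n:=\sum_{|I|=n}c_I\,y_I .
\]
Call a product of the elements $y_i$ and $y_3'$ \emph{admissible}. By Theorem~\ref{thm:ladder} and (\ref{prelie}), the linear map $y_I\mapsto L_I(a)$ sends $\Theta_n$ to $(-1)^n\Omega_{n+1}$, and it sends each admissible product to a single monomial. So it suffices to write $\Theta_n$ with few admissible products.

As in Karatsuba's multiplication \cite{KO}, we save one term in a block of fixed size and then repeat the saving over many blocks. The saving comes from a linear relation among the $c_I$, which we find by the pigeonhole argument of Siegel's lemma. The first step is to show that $c_I$ depends on a fixed stretch of $I$ through only a few small integers.

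\begin{lem}\label{lem:local}
Let $D\ge1$. There are $D^3$ functions on the set of compositions of $D$, with integer values between $0$ and $2^D(2D)!\,D!$, whose span contains the function $J\mapsto c_{IJI'}$ for all compositions $I$ and $I'$, empty or not.
\end{lem}

\begin{proof}
For $p\ge0$ and $J=(j_1,\dots,j_r)$, let $\pi_p(J):=\prod_{t=1}^r(p+j_1+\dots+j_t)$. For $0\le q<D$ and $1\le e\le D$ put
\[
  \varphi_{p,q,e}(J):=\sum_{\substack{J=J_0\cdots J_q\\|J_q|=e}}
  \frac1{\pi_p(J_0)\,\pi(J_1)\cdots\pi(J_q)},
\]
where the blocks $J_0,\dots,J_q$ are nonempty.

A factorization of $IJI'$ in (\ref{cI}) is a choice of gaps between consecutive parts. Each part contributes one factor to the denominator, namely the sum of its block up to and including that part. Fix the choices at all the gaps that are not interior to $J$. Let $p$ be the sum of those parts of $I$ that lie in the same block as the first part of $J$. The chosen interior gaps cut $J$ into $J_0\cdots J_q$, and the parts of $J$ contribute $\pi_p(J_0)\pi(J_1)\cdots\pi(J_q)$. The contribution of $I$ is fixed. The contribution of $I'$ and the total number of blocks depend only on the fixed choices, on $q$ and on $|J_q|$. Hence $J\mapsto c_{IJI'}$ is a linear combination of the $\varphi_{p,q,e}$.

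The product $(p+1)\cdots(p+D)\,\varphi_{p,q,e}(J)$ is a polynomial in $p$ of degree less than $D$. By Lagrange interpolation, the $D^3$ functions with $0\le p<D$ span all the others. For these values of $p$, the integer $\pi_p(J_0)$ divides $(2D)!$. The integer $\pi(J_1)\cdots\pi(J_q)$ divides $|J_1|!\cdots|J_q|!$, hence $D!$. Finally $0\le\varphi_{p,q,e}\le2^D$. So the functions $(2D)!\,D!\,\varphi_{p,q,e}$ with $p<D$ have the required properties.
\end{proof}

Now let $D=3b$. For $x\in\{0,1\}^b$, let $J(x)$ be the composition of $D$ obtained by replacing each $0$ in $x$ with $(1,2)$ and each $1$ with $(2,1)$. Put $\epsilon(x):=(-1)^{x_1+\dots+x_b}$. Let $Q(x,x')$ be the smallest subcube containing $x$ and $x'$. It consists of the points that agree with $x$ in every coordinate where $x$ and $x'$ agree.

\begin{lem}\label{lem:relation}
If $b$ is large enough, there are disjoint nonempty sets $S_+,S_-\subset\{0,1\}^b$ with the following two properties.
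\begin{enumerate}
\item[(i)] For $x\in S_+$ and $x'\in S_-$, the subcube $Q(x,x')$ contains no other point of $S_+\cup S_-$.
\item[(ii)] For all compositions $I$ and $I'$,
\[
  \sum_{x\in S_+}\epsilon(x)\,c_{IJ(x)I'}=\sum_{x\in S_-}\epsilon(x)\,c_{IJ(x)I'} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose $D^5$ points of $\{0,1\}^b$ independently and uniformly. For three distinct indices, the third point lies in the subcube of the first two with probability $(3/4)^b$. For large $b$ we have $D^{15}(3/4)^b<1$, so there is a choice for which this never happens. The points are then distinct. Let $S$ be the set that they form.

To a subset $U\subset S$ attach its cardinality and the $D^3$ integers $\sum_{x\in U}\epsilon(x)\varphi(J(x))$, where $\varphi$ runs over the functions of Lemma~\ref{lem:local}. These data take at most
\[
  (D^5+1)\bigl(2^{D+1}D^5(2D)!\,D!+1\bigr)^{D^3}=e^{O(D^4\log D)}
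\]
values. For large $b$ this is less than the number $2^{D^5}$ of subsets, so two different subsets have the same data. Remove their intersection from both, and call the results $S_+$ and $S_-$. These sets are disjoint, have the same cardinality, and are not both empty. Hence both are nonempty. Property (i) holds by the choice of $S$, and property (ii) holds by Lemma~\ref{lem:local}.
\end{proof}

We fix such a $b$ and such sets $S_\pm$. Define a linear form $\xi$ on $\mathcal F_D$ by $\xi(y_{J(x)}):=\pm\epsilon(x)$ for $x\in S_\pm$, and by $\xi:=0$ on all other words.

\begin{lem}\label{lem:hyperplane}
The hyperplane $\ker\xi$ has a basis of $2^{D-1}-1$ admissible products.
\end{lem}

\begin{proof}
Let $\mathcal R\subset\ker\xi$ be the span of the words other than the $y_{J(x)}$ with $x\in S_+\cup S_-$. These words are admissible. For $x\in S_+$ and $x'\in S_-$ consider the admissible product $u(x,x'):=u_1\cdots u_b$, where
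\[
  u_t:=\begin{cases}
  y_1y_2&\text{if }x_t=x'_t=0,\\
  y_2y_1&\text{if }x_t=x'_t=1,\\
  y_3'&\text{if }x_t\ne x'_t.
  \end{cases}
\]
Expanding it gives $\pm\sum_{x''\in Q(x,x')}\epsilon(x'')y_{J(x'')}$, with one overall sign, plus words that contain $y_3$. By property (i),
\[
  u(x,x')\equiv\pm\bigl(\epsilon(x)y_{J(x)}+\epsilon(x')y_{J(x')}\bigr)\pmod{\mathcal R},
\]
so $u(x,x')\in\ker\xi$. The complete bipartite graph on $S_+$ and $S_-$ is connected, so these classes span $\ker\xi/\mathcal R$. Thus admissible products span $\ker\xi$, and we may extract a basis from them.
\end{proof}

We now apply this saving in many disjoint stretches of a word at once.

\begin{thm}\label{thm:upper}
With $D$ as above, for every $n\ge1$,
\[
  N(n+1)\le2^{n-1}\bigl(1-2^{-D-1}\bigr)^{\lfloor(n-1)/(2D)\rfloor}.
\]
In particular $\limsup_nN(n)^{1/n}<2$.
\end{thm}

\begin{proof}
Identify a composition of $n$ with its set of proper partial sums, which is an arbitrary subset of $\{1,\dots,n-1\}$. Let $w:=\lfloor(n-1)/(2D)\rfloor$, and consider the $w$ windows $[(2t-1)D,\,2tD]$ for $1\le t\le w$. Call a window \emph{full} for $I$ if both of its endpoints are partial sums of $I$. Let $\nu(I)$ be the number of full windows.

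Put two compositions in the same class if they have the same full windows and differ only in the interiors of those windows. A class with $\nu$ full windows consists of the compositions $I_0J_1I_1\cdots J_\nu I_\nu$, where the $I_t$ are fixed and each $J_t$ is any composition of $D$. The span of its words is therefore a copy of $\mathcal F_D^{\otimes\nu}$.

By property (ii), the component of $\Theta_n$ in this copy vanishes when $\xi$ is applied to any one tensor factor. So it lies in $(\ker\xi)^{\otimes\nu}$. By Lemma~\ref{lem:hyperplane}, it is a combination of at most $(2^{D-1}-1)^\nu$ admissible products, while the class has $2^{(D-1)\nu}$ elements. Summing over the classes, we obtain
\[
  N(n+1)\le\sum_{|I|=n}\bigl(1-2^{1-D}\bigr)^{\nu(I)} .
\]
The $2w$ endpoints are distinct elements of $\{1,\dots,n-1\}$. For a uniformly random composition, the windows are thus full independently, each with probability $\frac14$. Hence the sum equals $2^{n-1}\bigl(1-\frac14\cdot2^{1-D}\bigr)^w$.
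\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove (\ref{introbounds}).

\section{Applications}
\label{sect:appl}

\subsection{Rota--Baxter algebras}

Let $A$ be a unital associative algebra with a linear map $R$ such that $R(x)R(y)=R\bigl(R(x)y+xR(y)+\theta xy\bigr)$. It is dendriform for $x\prec y:=xR(y)+\theta xy$ and $x\succ y:=R(x)y$, and the pre-Lie product is $x\rhd y=R(x)y-yR(x)-\theta yx$. It is shown in \cite{EM} that $\exp\bigl(-R(\Omega'(\lambda a))\bigr)$ solves $y=1-\lambda R(ya)$. Changing the sign of $\lambda$ and applying Theorem~\ref{thm:ladder}, we obtain an explicit noncommutative Spitzer identity.

\begin{cor}
The solution of $y=1+\lambda R(ya)$ in $A[[\lambda]]$ is
\[
  y=\exp\Bigl(\sum_I\lambda^{|I|+1}c_I\,R\bigl(L_I(a)\bigr)\Bigr),
\]
where $I$ runs over all compositions, including the empty one.
\end{cor}

\subsection{The classical Magnus expansion}

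In Example~\ref{ex:matrix}, $\Omega_n$ is the derivative of the $n$-th term of the classical Magnus series, and the monomials are the trees of \cite{IN}. Our upper bounds apply to it directly. The lower bound applies as well, because matrix-valued functions satisfy no further identities in one generator.

\begin{cor}
The least number of monomials in the product (\ref{chrono}) needed to express the $n$-th term of the classical Magnus expansion, by a formula valid for matrices of all sizes, is $N(n)$.
\end{cor}

\begin{proof}
The free dendriform algebra on $a$ has a basis indexed by planar binary trees, in which the tree with subtrees $t_1$ and $t_2$ stands for $t_1\succ a\prec t_2$ \cite{Loday}. It contains the free pre-Lie algebra on $a$. So it is enough to show that no nontrivial combination of the trees with $n$ internal vertices vanishes on all matrix-valued functions.

Let $\tau$ be a permutation of $\{1,\dots,n\}$. Take matrices indexed by $0,\dots,n$, and let $A(s)$ be the matrix unit at position $(j-1,j)$ when $\tau(j)-1<s<\tau(j)$. Number the internal vertices of a tree from left to right. Its value on $A$ is the integral of $A(s_1)\cdots A(s_n)$ over the times that decrease away from the root, the time of the root being fixed. Take this time in $(n-1,n)$. The entry $(0,n)$ of the value is then $1$ if the labelling $\tau$ decreases away from the root, and $0$ otherwise. Each $\tau$ is decreasing on exactly one tree, and each tree has a decreasing labelling. This proves the claim.
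\end{proof}

\subsection{Orders up to five}

Write $\mo I$ for $L_I(a)$. Formula (\ref{ladder}) gives $\Omega_1=a$, $\Omega_2=-\frac12\mo1$, and
\begin{align*}
  \Omega_3&=\tfrac14\mo2+\tfrac1{12}\mo{11},\qquad\qquad
  \Omega_4=-\tfrac16\mo3-\tfrac1{12}\mo{12},\\
  144\,\Omega_5&=18\mo4+10\mo{13}-2\mo{31}+3\mo{22}+\mo{112}-\mo{211}-\tfrac15\mo{1111}.
\end{align*}
We close by showing that these expressions, and hence the reductions observed in \cite{EM}, cannot be shortened.

\begin{prop}
The values of $N(n)$ for $n=1,\dots,5$ are $1,1,2,2,7$.
\end{prop}

\begin{proof}
The free pre-Lie algebra on one generator has dimensions $1,1,2,4,9$ in these degrees \cite{CL}. This settles $n\le3$. We let the symbol $3'$ inside $\mo{\ }$ stand for $L[\ell_3']$. In degree four, the monomials are the basis elements $\mo3,\mo{12},\mo{21},\mo{111}$ and $\mo{3'}=\mo3+\mo{12}-\mo{21}$. None of them is proportional to $\Omega_4$, so $N(4)=2$.

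In degree five there are fourteen monomials. Nine of them are $\mo{22}$, $\mo{1111}$ and
\[
  \mo4,\quad \mo{3'}\rhd a,\quad \mo{13},\quad \mo{31}\quad\big|\quad\mo{112},\quad\mo{121},\quad\mo{211}.
\]
Use the identities $\mo{12}=\ell_4+[a,\ell_3]$ and $\mo{111}=\mo{3'}+[a,\ell_3']$, together with the relation in degree four. They express the other five monomials in terms of the seven just displayed:
\begin{align*}
  m_1:=\mo{12}\rhd a&=(1,0,1,-1\mid0,0,0), & \mo{13'}&=(0,0,1,0\mid1,-1,0),\\
  m_2:=\mo{21}\rhd a&=(2,-1,1,-1\mid0,0,0), & \mo{3'1}&=(0,0,0,1\mid0,1,-1),\\
  m_3:=\mo{111}\rhd a&=(0,1,1,-1\mid1,-2,1).
\end{align*}
So the nine monomials form a basis, and every expression for $\Omega_5$ uses $\mo{22}$ and $\mo{1111}$. It remains to show that $(18,0,10,-2\mid1,0,-1)$ is not a combination of at most four of the other twelve. Call the last three coordinates the \emph{tail}. Such a combination must use one of $\mo4,m_1,m_2$, because of the first coordinate. It must also use at least two monomials with nonzero tail, hence two or three of them.

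Suppose that it uses two. Their contribution is one of
\[
  \mo{112}-\mo{211},\qquad\mo{13'}+\mo{3'1},\qquad2\mo{13'}-m_3,\qquad2\mo{3'1}+m_3 .
\]
The remainder is $(18,0,10,-2)$ or $(18,\delta,9,-3)$ with $\delta\in\{0,1,-1\}$. Its last two coordinates have nonzero sum. So it must be a combination of one of $\mo4,m_1,m_2$ with one of $\mo{13},\mo{31}$. But subtracting $18\mo4$ or $18m_1$ leaves both of the last two coordinates nonzero, and subtracting $9m_2$ leaves the second coordinate nonzero.

Suppose that it uses three. The remaining term is $18\mo4$, $18m_1$ or $9m_2$. The first four coordinates force the coefficients of $(m_3,\mo{13'},\mo{3'1})$ to be $(0,10,-2)$, $(0,-8,16)$ or $(9,-8,16)$, respectively. The resulting tails are $(10,-12,2)$, $(-8,24,-16)$ and $(1,6,-7)$. Each differs from $(1,0,-1)$ in at least two coordinates, and at most one of $\mo{112},\mo{121},\mo{211}$ is still available. Both cases are impossible, so $N(5)=7$.
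\end{proof}

\end{document}
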